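\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\op}{\operatorname}
\newcommand{\ep}{\epsilon}
\newcommand{\bdy}{\partial}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\bq}{\mathbf q}

\title{Convergence of random maps with simple boundaries\\ to Brownian disks and Brownian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

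\begin{abstract}
We show that bipartite Boltzmann planar maps with simple boundary converge to the Brownian disk in the Gromov-Hausdorff-Prokhorov-uniform topology for every critical weight sequence with finite variance, whether the area is free or prescribed. We also show that uniform bipartite quadrangulations of any genus, with prescribed area and any number of disjoint simple boundaries of prescribed lengths, converge to the corresponding Brownian surface. Both results are deduced from their known counterparts for general boundaries. The main step is to prove that a map with simple boundaries depends regularly on its area and perimeters. This is done by cutting the map along a random family of chords, and it uses no enumeration of maps with simple boundaries.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Brownian surfaces are the random metric spaces which describe large random maps of a fixed topology. If the boundary of the map is allowed to touch itself, convergence to these spaces is known in considerable generality. Bettinelli and Miermont~\cite{BM17} obtained the \emph{Brownian disk} as the limit of quadrangulations and of regular critical bipartite Boltzmann maps, and Marzouk~\cite{Mar22} removed the exponential moment assumption on the face degrees. For quadrangulations, all compact orientable surfaces are treated in~\cite{BM26}.

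The maps which appear when one cuts along self-avoiding paths have \emph{simple} boundaries. This constraint is hard to read from the labelled trees used in the above works, and much less is known about such maps. Gwynne and Miller~\cite{GM19} showed that the free Boltzmann quadrangulation with simple boundary converges to the free Boltzmann Brownian disk in the Gromov-Hausdorff-Prokhorov-uniform (GHPU) topology. Albenque, Holden, and Sun~\cite{AHS20} did the same for triangulations. Bettinelli, Curien, Fredes, and Sep\'ulveda~\cite{BCFS} proved Gromov-Hausdorff convergence for quadrangulations with simple boundary and prescribed area, and remarked that their result can be upgraded to the GHPU topology. For Boltzmann models on the annulus, see~\cite{ARS22,LM24}. The proofs in~\cite{GM19,AHS20,BCFS} rely on counting formulas or bijections which are specific to the model.

In this paper we extend the theorem of~\cite{GM19} in two directions. First, we show that it is \emph{universal}: it holds for all critical bipartite Boltzmann weights with finite variance, with free or prescribed area (Theorems~\ref{thm-free} and~\ref{thm-fixed}). This includes $2k$-angulations for every $k\geq2$ and uniform bipartite maps. Second, we show that for quadrangulations it holds on \emph{every compact orientable surface with boundary}, with the area and all of the perimeters prescribed (Theorem~\ref{thm-surface}).

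As in~\cite{GM19,BCFS}, we start from the fact that a map with general boundary consists of a large core with simple boundary together with small dangling maps. If the perimeter is of order $r$, then the perimeter and area of the core fluctuate on scales $r^{2/3}$ and $r^{4/3}$. The known theorems therefore describe maps with simple boundary only after an average over sizes, and the problem is to undo this average.

The closest precedent for our method is the \emph{common-core transfer} of Stufler~\cite{Stu26}, which builds on the core approximations of~\cite{ABW17}. To obtain the scaling limit of non-separable maps, he passes from both the known model and the unknown one to a smaller core, and uses the fact that the translates of a density whose Fourier transform has no zeros span a dense subspace of $L^1$. He also proposes, as future work, to treat planar maps with simple boundary by means of the core obtained by cutting along all chords. Our proof uses both this Fourier-analytic principle and cutting along chords. A different Tauberian argument, based on a growth procedure, is due to Fleurat~\cite{Fle25}.

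The argument of~\cite{Stu26} takes as input the limit law of the size of the core in both models. We have no such information a priori for general weights or in higher genus. Instead, we mark the map sparsely at random and cut off only the unmarked regions. The pieces which are removed are then independent with exponential tails. From this we obtain a pointwise upper bound and a H\"older estimate in the size variables, without counting the cores or the maps with simple boundary. The asymptotic enumeration of the latter comes out as a by-product.

\subsection{Preliminary definitions}

\subsubsection{Maps with holes}

All maps in this paper are finite, connected, bipartite, and cellularly embedded in a closed oriented surface. A \emph{map with $b$ holes} is a map $M$ with $b$ distinct faces labelled $1,\dots,b$, called holes. The remaining faces are \emph{inner faces}. The degree of the $i$th hole is its \emph{perimeter} and is denoted by $2l_i(M)$. We set $|l|=\sum_i l_i$, and we drop the index when $b=1$. Following~\cite{BGF20}, we call $M$ \emph{fully simple} if its holes are bounded by pairwise vertex-disjoint simple cycles. For $b=1$ we also say that $M$ has \emph{simple boundary}. A map is \emph{rooted} if it has a distinguished corner, and \emph{boundary-rooted} if this corner belongs to a hole.

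Given non-negative numbers $\bq=(q_k)_{k\geq1}$, the \emph{weight} and the \emph{area} of $M$ are
\[
 w(M):=\prod_{f\text{ inner}} q_{\deg(f)/2},\qquad a(M):=\frac1{2h}\sum_{f\text{ inner}}\deg(f),\qquad\text{where } h:=\gcd\{k:q_k>0\}.
\]
We only consider maps of positive weight, so that $a(M)$ is an integer. The map $M$ has $ha(M)+|l(M)|$ edges. For $2k$-angulations, $a(M)$ is the number of inner faces.

\begin{defn}\label{def-critical}
The sequence $\bq$ is \emph{critical with finite variance} if there is a $Z>1$ such that
\[
 p(0):=Z^{-1},\qquad p(k):=Z^{k-1}\binom{2k-1}{k}q_k\quad(k\geq1)
\]
is a probability distribution with mean $1$ and variance $\sigma^2<\infty$. In this case we set $\psi(s):=\sum_k p(k)s^k$ and
\begin{equation}\label{eqn-m}
 m:=\frac{\int_0^1(1-\psi'(s))(1-s)^{-3/2}\,ds}{\int_0^1(1-\psi'(s))(1-s)^{-1/2}\,ds}.
\end{equation}
\end{defn}

Both integrals are finite since $1-\psi'(s)\leq\sigma^2(1-s)$. Quadrangulations correspond to $q_k=\frac1{12}\mathbf 1_{k=2}$, for which $Z=h=2$, $\sigma=1$, and $m=3$.

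\subsubsection{The GHPU metric and rescaled maps}\label{sec-ghpu}

Let $\BB M_b$ be the set of compact metric spaces equipped with a finite Borel measure and $b$ continuous curves indexed by $\BB R/\BB Z$. To compare two elements of $\BB M_b$, embed them isometrically in a common space and add the Hausdorff distance between the spaces, the Prokhorov distance between the measures, and the largest of the uniform distances between corresponding curves. The \emph{GHPU distance}, introduced for one curve in~\cite{GM17}, is the infimum of this sum over all embeddings.

For $r>0$ and a map $M$ with $b$ holes, define $\Phi_r(M)\in\BB M_b$ as follows. The space is $M$, with each edge viewed as an interval of length $(3/(2r))^{1/2}$. The $i$th curve traces the boundary of the $i$th hole once at constant speed. Its starting point and direction are uniformly random, independently for different holes. The \emph{area measure} depends on which of the following two settings we are in.
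\begin{enumerate}[(I)]
\item The genus is $g=0$, $b=1$, and $\bq$ is critical with finite variance. A vertex $v$ has mass $\sigma^2\deg(v)/(2r^2)$.
\item The genus $g\geq0$ and $b\geq1$ are arbitrary, and $q_k=\frac1{12}\mathbf 1_{k=2}$. Each vertex has mass $2/r^2$.
\end{enumerate}
These are the conventions of~\cite{GM19} and~\cite{BM26}, respectively. In setting~(I) our models are invariant under re-rooting along the boundary and under reflection, so one gets the same limits by tracing the boundary from the root in a fixed direction.

\subsubsection{Brownian disks and Brownian surfaces}\label{sec-brownian}

Let $u=(A,L_1,\dots,L_b)\in(0,\infty)^{1+b}$. The \emph{Brownian surface} of genus $g$ with area $A$ and perimeters $L_1,\dots,L_b$ is a random compact metric space $(H,d)$ with an area measure $\mu$, boundary sets $\bdy_iH$, and boundary measures $\nu^i$. We normalize each $\nu^i$ to have mass one. For $A=1$ this is the space of~\cite[Theorem~1.1]{BM26}. The general case is obtained by multiplying areas, perimeters, and distances by $A$, $A^{1/2}$, and $A^{1/4}$. For $(g,b)=(0,1)$ it is the Brownian disk of~\cite{BM17}. We will use the following a.s.\ properties.
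\begin{itemize}
\item[(P1)] $H$ is homeomorphic to a compact connected orientable surface of genus $g$ with boundary.
\item[(P2)] The measures $\mu$ and $\nu^i$ have no atoms, and the support of $\nu^i$ is $\bdy_iH$.
\end{itemize}
Property (P1) is~\cite[Proposition~1.2]{BM26}; see also~\cite{Bet15,Bet16}. Property (P2) is read from the construction in these works. There, $\mu$ and $\nu^i$ are images of Lebesgue measure under continuous parameterizations of $H$ and $\bdy_iH$ by finitely many intervals. Along these intervals the distance to a distinguished point is given by Brownian snakes and Brownian bridges, which a.s.\ take different values at almost every pair of times.

Each $\bdy_iH$ is a Jordan curve (this also follows from Lemma~\ref{lem-topology}). Let $\xi^i:\BB R/\BB Z\to\bdy_iH$ be a homeomorphism which sends Lebesgue measure to $\nu^i$, with uniformly random starting point and direction, independently for different $i$. We set $\frk H_u:=(H,d,\mu,\xi^1,\dots,\xi^b)$. For the disk, this has the same law as the space decorated by its usual boundary path, by~\cite[Theorem~4.1]{GM17} and the symmetries of uniform quadrangulations. The \emph{free Boltzmann Brownian disk} with unit perimeter is $\frk H_{(A,1)}$, where $A$ is sampled from the density $(2\pi A^5)^{-1/2}e^{-1/(2A)}$.

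\subsection{Main results}

\subsubsection{Universality for maps with simple boundary}

For our first two theorems we work in setting~(I), with $m$ as in~\eqref{eqn-m}.

\begin{thm}\label{thm-free}
Let $S^l$ be a boundary-rooted planar map with simple boundary of perimeter $2l$, sampled with probability proportional to $w$. As $l\to\infty$, $\Phi_{ml}(S^l)$ converges in law in the GHPU topology to the free Boltzmann Brownian disk with unit perimeter.
\end{thm}

For quadrangulations, $\Phi_{3l}$ multiplies distances by $(2l)^{-1/2}$ and degrees by $(18l^2)^{-1}$, and Theorem~\ref{thm-free} reduces to the main theorem of~\cite{GM19}.

\begin{thm}\label{thm-fixed}
Let $r_n\to\infty$ and let $a_n,l_n\in\BB N$ satisfy $\sigma^2ha_n/r_n^2\to A\in(0,\infty)$ and $ml_n/r_n\to L\in(0,\infty)$. Let $S_n$ have the law of $S^{l_n}$ conditioned to have area $a_n$, an event of positive probability for large $n$. Then $\Phi_{r_n}(S_n)\to\frk H_{(A,L)}$ in law in the GHPU topology.
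\end{thm}

For $2k$-angulations one has $\psi'(s)=s^{k-1}$, so that $\sigma^2h=k(k-1)$ and
\[
 m=\frac{(2k-1)\beta_k-2}{2-\beta_k},\qquad \beta_k:=\frac{4^k}{k\binom{2k}{k}}.
\]
For example, $m=25/7$ for hexangulations. Uniform bipartite maps with a given number of edges correspond to $q_k=8^{-k}$. Here $\psi'(s)=(4-3s)^{-3/2}$, $\sigma^2=9/2$, $h=1$, and $m=5$.

\subsubsection{Surfaces of arbitrary topology}

We now work in setting~(II). Let $l^n\in\BB N^b$. It is shown in~\cite[Section~1.5 and Appendix~B]{BM26} that if $l^n/\sqrt{2n}\to L\in(0,\infty)^b$, then the number of rooted genus-$g$ quadrangulations with $n$ inner faces and $b$ unconstrained holes of perimeters $2l^n_i$ is
\begin{equation}\label{eqn-bm-count}
 (1+o(1))\,t_g(L)\,12^n\,8^{|l^n|}\,n^{5(g-1)/2+3b/4},
\end{equation}
for a positive continuous function $t_g$.

\begin{thm}\label{thm-surface}
Fix $g\geq0$ and $b\geq1$, and suppose that $3l^n/\sqrt{2n}\to L\in(0,\infty)^b$. Let $S_n$ be uniform among the rooted fully simple quadrangulations of genus $g$ with $n$ inner faces and holes of perimeters $2l_1^n,\dots,2l_b^n$. Then $\Phi_{\sqrt{2n}}(S_n)$ converges in law in the GHPU topology to the genus-$g$ Brownian surface $\frk H_{(1,L)}$. The number of such quadrangulations is
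\[
 (1+o(1))\,3^b\,t_g(L)\,12^n\,(9/2)^{|l^n|}\,n^{5(g-1)/2+3b/4}.
\]
\end{thm}

Here distances are multiplied by $(9/(8n))^{1/4}$ and each vertex has mass $1/n$. The case $(g,b)=(0,1)$ contains the main theorem of~\cite{BCFS}.

\begin{remark}
We restrict to quadrangulations in Theorem~\ref{thm-surface} because this is the case covered by~\cite{BM26}. We do not treat non-bipartite maps or perimeters with $L_i\in\{0,\infty\}$. Since the boundary curves are directed independently, the theorem does not keep track of their relative orientations.
\end{remark}

\subsection{Notational conventions}

The relation $X\preceq Y$, or $Y\succeq X$, means that $X$ is at most a constant times $Y$. Constants may depend on $\bq$, $g$, $b$, and on any compact sets or bounds fixed in the statement at hand, but never on $r$. The letter $c$ denotes a positive constant of this kind. For a real vector $v$, $|v|_\infty$ is its supremum norm. We write $\op{diam}$ for the diameter in the unscaled graph metric. We write $\omega_M(\delta)$ for the largest distance in $\Phi_r(M)$ between two points of the same boundary curve whose parameters differ by at most $\delta$.

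\subsection{Outline}

Section~\ref{sec-general} puts the known results on general boundaries in the form which we need. In Section~\ref{sec-pruning} we show that a map with general boundaries has a macroscopic fully simple core, and we derive estimates for the maps which dangle from it. Section~\ref{sec-chords} contains the random cutting procedure and the regularity estimate, Proposition~\ref{prop-regular}. In Section~\ref{sec-proofs} we combine this estimate with Wiener's Tauberian theorem to prove the three theorems.

\section{Maps with general boundaries}\label{sec-general}

From now on we treat settings (I) and (II) together. We state the input of our argument in Section~\ref{sec-input}. After a topological lemma in Section~\ref{sec-topology}, we extract this input from~\cite{Mar22} and~\cite{BM26} in Sections~\ref{sec-input-disk} and~\ref{sec-input-surface}.

\subsection{Anchored maps and their scaling limits}\label{sec-input}

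An \emph{anchor} is a distinguished corner of an inner face. Let $\mcl G$ be the set of anchored maps of genus $g$ with $b$ holes, and let $\mcl S\subset\mcl G$ consist of the fully simple ones. The \emph{size} of $M$ is the vector $z(M):=(a(M),l_1(M),\dots,l_b(M))$. For $z=(a,l_1,\dots,l_b)\in\BB R^{1+b}$ we set
\[
 [z]_r:=\big(\sigma^2ha/r^2,\ l_1/r,\dots,l_b/r\big).
\]
The size determines the number of corners in inner faces and in holes. Hence, at a given size, the law of the underlying unrooted map is the same whether we use an anchor, a root, or a boundary root.

Define a measure on $\mcl G$ and an exponent by
\[
 \sG(\{G\}):=w(G)\,x^{|l(G)|},\qquad x:=\frac1{4Z},\qquad \kappa:=5(g-1)+\frac{3b}2 .
\]
We write $\sG(z)$ for the mass of the maps of size $z$ and $\sG(\cdot\,|\,z)$ for the corresponding probability measure. A \emph{test function} is a $1$-Lipschitz function $F:\BB M_b\to[-1,1]$. We let $F_r(M)$ be the average of $F(\Phi_r(M))$ over the starting points and directions of the curves.

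\begin{prop}\label{prop-input}
There is a continuous $\gamma:(0,\infty)^{1+b}\to(0,\infty)$ such that the following hold whenever $r\to\infty$, $z\in\BB N^{1+b}$, and $[z]_r\to u\in(0,\infty)^{1+b}$.
\begin{enumerate}[(a)]
\item $r^{-\kappa}\sG(z)\to\gamma(u)$. In setting (I), $\gamma(A,L)$ is a constant multiple of $L^{-1/2}A^{-3/2}e^{-L^2/(2A)}$.
\item Under $\sG(\cdot\,|\,z)$, $\Phi_r(G)\to\frk H_u$ in law in the GHPU topology.
\item With $\sG(\cdot\,|\,z)$-probability tending to $1$, no vertex is incident to two different holes.
\end{enumerate}
\end{prop}

Since these statements hold along every such sequence, they hold uniformly for $[z]_r$ in a compact set $Q\subset(0,\infty)^{1+b}$. We will use this kind of uniformity without comment. In particular, for each $\eta>0$,
\begin{equation}\label{eqn-equicont}
 \lim_{\delta\to0}\limsup_{r\to\infty}\sup_{[z]_r\in Q}\sG\big(\omega_G(\delta)>\eta\,\big|\,z\big)=0.
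\end{equation}

\subsection{Short paths between boundary points}\label{sec-topology}

The next lemma is deterministic. Part (a) will rule out topologically non-trivial pinch points. Part (b) turns convergence of boundary measures into convergence of boundary curves, in the spirit of the regular convergence arguments of~\cite{Bet15}.

\begin{lem}\label{lem-topology}
Let $r_n\to\infty$ and let $G_n$ be maps of genus $g$ with $b$ holes, rescaled as in $\Phi_{r_n}$ and embedded isometrically in a common compact space. Let $\mu_n$ be the area measure of $G_n$, and let $\nu_n^i$ be the law of the vertex at a uniform corner of the $i$th hole. Suppose that $G_n\to H$ and $\op{supp}\nu_n^i\to\bdy_iH$ in the Hausdorff sense, that $\mu_n\to\mu$ and $\nu_n^i\to\nu^i$ weakly, and that the limit satisfies (P1) and (P2).
\begin{enumerate}[(a)]
\item For each $\ep>0$ there is a $\delta>0$ such that the following holds for large $n$. Let $s\neq t$ be corners of the $i$th hole whose vertices are joined by a simple path $\pi$, possibly trivial, of rescaled length at most $\delta$. Complete $\pi$ to a simple closed curve by an arc from $s$ to $t$ inside the hole. Then this curve bounds a closed disk which contains no other hole, and the part of $G_n$ in this disk has rescaled diameter, $\mu_n$-mass, and $\nu_n^i$-mass at most $\ep$.
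\item The boundary curves of the $i$th hole are equicontinuous. Each subsequential limit is a homeomorphism $\BB R/\BB Z\to\bdy_iH$ which sends Lebesgue measure to $\nu^i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By compactness, it suffices to consider a subsequence along which paths $\pi_n$ as in the statement shrink to a point $o\in H$, and to prove the conclusion for infinitely many of these $n$. Let $\lambda_n$ be the closed curves.

By (P1), $H\setminus\{o\}$ contains an embedded copy of the $1$-skeleton $\Gamma$ of a simplicial triangulation of the closed surface of genus $g$. By Euler's formula, $\Gamma$ cannot be embedded in an orientable surface of smaller genus. Cut each edge of $\Gamma$ in three, so that $\Gamma$ is a union of disjoint stars and disjoint middle arcs. In each of these connected sets take a fine finite net containing the cut points, approximate its points by vertices of $G_n$, and join nearby ones by geodesics. For large $n$ this gives connected subgraphs of $G_n$ which intersect exactly when the corresponding subsets of $\Gamma$ do. Hence there is an $\eta>0$ such that, for large $n$, $\Gamma$ is a minor of the part of $G_n$ at distance at least $\eta$ from $o$.

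The curve $\lambda_n$ meets $G_n$ only along $\pi_n$. If it were non-separating, then $G_n\setminus\pi_n$ would embed in genus $g-1$, which is impossible. So $\lambda_n$ separates the surface into two sides whose genera add up to $g$. Let $G_n'$ and $G_n''$ be the parts of $G_n$ in their closures. Along a further subsequence they converge to closed sets which cover $H$. These sets meet only at $o$, because every path from $G_n'$ to $G_n''$ hits $\pi_n$. Since $H\setminus\{o\}$ is connected, we may assume that $G_n''\to\{o\}$.

The minor $\Gamma$ then lies in $G_n'$, so the side containing $G_n''$ has genus zero and is a disk. It contains no other hole, since each $\bdy_jH$ has positive diameter by (P2). The masses of $G_n''$ tend to zero because $\mu$ and $\nu^i$ have no atoms.

(b) In the situation of (a), one of the two boundary arcs between $s$ and $t$ lies in the disk, and so has diameter at most $\ep$. Suppose that equicontinuity fails. Then along a subsequence there are boundary arcs $I_n$, each containing a vanishing fraction of the corners of the hole, whose endpoints are at distance at least $3\eta>0$. Choose a corner $s_n\in I_n$ at distance at least $\eta$ from both endpoints. We may assume that $s_n$ converges to a point of $\bdy_iH=\op{supp}\nu^i$. Every neighborhood of this point contains a non-vanishing fraction of the corners, so there are corners $t_n\notin I_n$ whose distance to $s_n$ tends to zero. Both arcs from $s_n$ to $t_n$ contain an endpoint of $I_n$, and thus have diameter at least $\eta$. This contradicts~(a).

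A subsequential limit $\xi$ sends Lebesgue measure to $\nu^i$. So its range is $\bdy_iH$ and it is constant on no interval. If $\xi(s)=\xi(t)$ with $s\neq t$, then (a) shows that $\xi$ is constant on one of the arcs between $s$ and $t$. Hence $\xi$ is injective.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-input} in setting (I)}\label{sec-input-disk}

Let $X$ be the random walk from $0$ whose steps equal $k-1$ with probability $p(k)$. Let $\zeta_l$ be its hitting time of $-l$, and let $\Lambda_N$ be the number of its first $N$ steps which equal $-1$. Let $W(a,l)$ be the total weight of boundary-rooted planar maps with one hole, area $a$, and perimeter $2l$.

The bijections of~\cite{BDG04,JS15}, reviewed in~\cite[Section~2.1]{Mar22}, encode such a map with a distinguished vertex by a sign and a labelled forest with $l$ trees and $N:=ha+l$ vertices. The leaves correspond to the other vertices of the map, and the vertices with $k$ children correspond to inner faces of degree $2k$. There are $\binom{2k-1}{k}$ choices for the label increments at a vertex with $k$ children, and $\binom{2l}{l}$ choices for the sign and the labels of the roots. Therefore
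\begin{equation}\label{eqn-forest}
 x^lW(a,l)=4^{-l}\binom{2l}{l}\,\BB E\left[\frac{\mathbf 1_{\{\zeta_l=N\}}}{1+\Lambda_N}\right],\qquad \sG(a,l)=\frac{ha}{l}\,x^lW(a,l).
\end{equation}
By the cyclic lemma, $\BB P[\zeta_l=N]=\frac lN\BB P[X_N=-l]$. The variable $\Lambda_N$ is binomial, so $\Lambda_N/N$ is exponentially concentrated around $1/Z$. When $[(a,l)]_r\to(A,L)$, the local central limit theorem gives
\[
 \BB P[X_N=-l]\sim \frac{h}{\sigma\sqrt{2\pi N}}\,e^{-L^2/(2A)} .
\]
Part (a) follows. We also record that for all $a\geq0$ and $l\geq1$,
\begin{equation}\label{eqn-W-upper}
 x^lW(a,l)\preceq l^{-1/2}N^{-1}\big(\BB P[\zeta_l=N]+e^{-cN}\big).
\end{equation}

Part (c) is empty, so it remains to prove (b). Let $k_f$ denote the half-degrees of the inner faces. The factor $(1+\Lambda_N)^{-1}$ changes the law of the forest by $o(1)$ in total variation. Up to this error, the multiset of the $k_f$ is determined by the steps of $X$ conditioned on $X_N=-l$. By the local limit theorem, each half of this bridge has a bounded density with respect to the unconditioned walk. Hence, in probability,
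\[
 \Sigma^2:=\sum_f k_f(k_f-1)\sim\sigma^2N\sim Ar^2\qquad\text{and}\qquad\max_fk_f=o(\Sigma).
\]
Given its face degrees the map is uniform, so~\cite[Theorem~2]{Mar22} applies, with $\varrho:=\lim l/\Sigma=L/\sqrt A$. We use that theorem in the functional form in which it is proved. Write $X$ also for the \L ukasiewicz path of the forest, and let $v_j$ be the vertex of the map associated with the $j$th vertex of the forest in depth-first order. Then, in law for the uniform topology,
\begin{equation}\label{eqn-marzouk}
 \Big(\Sigma^{-1}X_{\lfloor Nt\rfloor},\ \big(\tfrac3{2\Sigma}\big)^{1/2}\op{dist}(v_{\lfloor Ns\rfloor},v_{\lfloor Nt\rfloor})\Big)_{s,t\in[0,1]}\to\big(\mathbf X_t,\mathbf D(s,t)\big)_{s,t\in[0,1]}.
\end{equation}
Here $\mathbf X$ is a Brownian first-passage bridge to $-\varrho$, and $[0,1]/\{\mathbf D=0\}$ is the Brownian disk with area $1$ and perimeter $\varrho$ built from $\mathbf X$. We may assume that the convergence is almost sure.

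The $j$th vertex of the forest produces one edge of the map, this edge is incident to $v_j$, and each edge arises once. So~\eqref{eqn-marzouk} gives the convergence of the space and of its degree measure.

The roots of the trees correspond, in cyclic order, to the $l$ corners of the hole after which the distance to the distinguished vertex decreases. Along the boundary this distance is, up to a cyclic shift, a simple random walk bridge. Hence, with probability tending to $1$, the $k$th of these corners has position $2k+o(l)$ uniformly in $k$, and the gaps between them are $O(\log l)$. The $k$th root is visited when $X$ first hits $1-k$. If $k/l\to t$, then each limit point of this hitting time divided by $N$ is a time at which both $\mathbf X$ and its running minimum equal $-\varrho t$. All such times project to the point with parameter $t$ on the boundary path of the disk. So the boundary curves converge uniformly as well. Randomizing their starting point and direction and rescaling gives (b). \qed

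\subsection{Proof of Proposition~\ref{prop-input} in setting (II)}\label{sec-input-surface}

Here $x=1/8$ and the area $a\sim Ar^2/2$ is the number of inner faces. A fraction $1-o(1)$ of the corners lie in inner faces, so (a) is a restatement of~\eqref{eqn-bm-count}.

By~\cite[Theorem~1.1]{BM26}, the rescaled map converges in law to the Brownian surface, jointly with its area measure, boundary sets, and boundary measures. By the Skorokhod representation theorem we may assume that the hypotheses of Lemma~\ref{lem-topology} hold a.s. Two homeomorphisms as in Lemma~\ref{lem-topology}(b) differ by an isometry of $\BB R/\BB Z$. So $F_r(G)$ converges a.s.\ to the average of $F(\frk H_u)$ over starting points and directions, for each test function $F$. This proves (b).

For (c), suppose that a vertex has a corner in hole $i$ and a corner in hole $j\neq i$. Split the vertex in two along these corners. The result is connected, since the contour of hole $i$ joins the two new vertices, and it has genus $g$ by Euler's formula. It has $b-1$ holes, one of which has perimeter $2(l_i+l_j)$, and the original map can be recovered from one corner of this hole. Applying~\eqref{eqn-bm-count} with $b-1$ and with $b$ holes, we see that the probability in question is $O(a^{1/2}a^{-3/4})\to0$. \qed

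\section{Pruning to get a fully simple map}\label{sec-pruning}

In Section~\ref{sec-dangling} we build maps with general boundaries by attaching independent planar maps to a fully simple one. This decomposition is classical for the disk; see~\cite{BG09,CM15}. In Section~\ref{sec-core} we show that it accounts for almost all of $\sG$, and in Section~\ref{sec-close} we give a criterion for the attached maps to be negligible.

\subsection{The law of the dangling maps}\label{sec-dangling}

Let $\mcl W:=\sum_{a,l\geq0}x^lW(a,l)$, where the term $l=0$ is the map with one vertex and weight $1$. Let $D$ be a random boundary-rooted planar map with one hole, whose law gives mass $w(M)x^{l(M)}/\mcl W$ to $M$.

\begin{lem}\label{lem-tails}
We have $\mcl W<\infty$ and $1+2\BB E[l(D)]=m$. For $t\geq1$,
\begin{equation}\label{eqn-tails}
 \BB P[l(D)\geq t]\preceq t^{-3/2}\qquad\text{and}\qquad\BB P[a(D)\geq t]\preceq t^{-3/4}.
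\end{equation}
\end{lem}

\begin{proof}
For $v\in[0,1]$, the number $s=\BB E[v^{\Lambda_{\zeta_1}}]$ satisfies $s=\psi(s)-(1-v)/Z$. Thus $dv=Z(1-\psi'(s))\,ds$. Writing $(1+\Lambda)^{-1}=\int_0^1v^\Lambda\,dv$ in~\eqref{eqn-forest} gives
\[
 \sum_ax^lW(a,l)=4^{-l}\binom{2l}{l}Z\int_0^1s^l(1-\psi'(s))\,ds .
\]
Summing over $l$, with and without a factor $2l+1$, gives $Z$ times the two integrals in~\eqref{eqn-m}. This proves the first two claims.

The steps of $X$ are bounded below and have finite variance, so $\BB E[e^{-\theta X_N}]\leq e^{(1+\sigma^2)N\theta^2/2}$ for $\theta\geq0$. By Doob's inequality,
\begin{equation}\label{eqn-subgauss}
 \BB P[\zeta_l\leq N]\leq e^{-cl^2/N}.
\end{equation}
In particular, the negative part of $X_N$ satisfies $\BB E[(X_N^-)^4]\preceq N^2$. By~\eqref{eqn-W-upper}, the probability that $D$ has $N$ edges and $l(D)\geq t$ is at most a constant times
\[
 N^{-2}\,\BB E\big[(X_N^-)^{1/2};X_N^-\geq t\big]+e^{-cN}\preceq\min\{N^{-7/4},t^{-7/2}\}+e^{-cN}.
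\]
Summing over $N\geq t$ gives the first bound in~\eqref{eqn-tails}. The case $t=1$ shows that $D$ has $N$ edges with probability $O(N^{-7/4})$, which gives the second.
\end{proof}

Let $D_1,D_2,\dots$ be independent copies of $D$. By~\eqref{eqn-tails} and truncation at $k^{4/3}$ and $k^{2/3}$, the random variables
\begin{equation}\label{eqn-sums}
 k^{-4/3}\sum_{j\leq k}a(D_j)\quad\text{and}\quad k^{-2/3}\sum_{j\leq k}\big(l(D_j)-\BB E[l(D)]\big),\qquad k\in\BB N,\qquad\text{are tight.}
\end{equation}

Define a measure on $\mcl S$ and a linear map by
\[
 \sS(\{S\}):=w(S)\,y^{|l(S)|},\qquad y:=x\mcl W^2,\qquad T(a,l_1,\dots,l_b):=(a,ml_1,\dots,ml_b).
\]
Let $\sM$ be the measure on pairs $(S,G)$ under which $S$ has distribution $\sS$ and, given $S$, the map $G$ is obtained by gluing an independent copy of $D$, by its root, into each corner of each hole of $S$. We call these copies the \emph{dangling maps}. By~\eqref{eqn-sums}, $z(G)$ is typically near $Tz(S)$.

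The map $G$ determines the pair. Indeed, the inner faces of $S$ are exactly those which can be reached from the anchor by crossing edges without entering a hole. Since $S$ has $2|l(S)|$ corners in holes, the mass of the pair $(S,G)$ is $w(G)x^{|l(G)|}$. Consequently,
\begin{equation}\label{eqn-marginal}
 \text{the $G$-marginal of $\sM$ is the restriction of $\sG$ to a subset of $\mcl G$.}
\end{equation}

\begin{lem}\label{lem-poly}
There is an exponent $\beta$ such that, for each fixed $R$ and all large $r$, $\sS(|[z(S)]_r|_\infty\leq R)\leq r^\beta$.
\end{lem}

\begin{proof}
Fix such an $S$ and choose a corner of each hole. By Proposition~\ref{prop-input}(a) in setting (I), the $b$ maps dangling from these corners all have size $(\lceil r^2\rceil,\lceil r\rceil)$ with probability $\succeq r^{-9b/2}$. Given this, \eqref{eqn-sums} shows that with probability at least $1/2$, $[z(G)]_r$ lies in a compact subset of $(0,\infty)^{1+b}$ depending only on $R$. The $\sG$-mass of the latter event is $O(r^{\kappa+2+b})$, so the lemma follows from~\eqref{eqn-marginal}.
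\end{proof}

\subsection{The core is macroscopic}\label{sec-core}

\begin{lem}\label{lem-core}
Let $\delta>0$ and let $Q\subset(0,\infty)^{1+b}$ be compact. As $r\to\infty$, uniformly for $[z]_r\in Q$,
\[
 \sM\Big(z(G)=z,\ \big|[Tz(S)-z]_r\big|_\infty\leq\delta,\ \text{all dangling maps have diameter at most }\delta\sqrt r\Big)=(1-o(1))\,\sG(z).
\]
\end{lem}

\begin{proof}
We may assume that $[z]_r$ converges. Sample $G$ from $\sG(\cdot\,|\,z)$ and fix a small $\ep<1/4$. We apply Proposition~\ref{prop-input}, the Skorokhod representation theorem, and Lemma~\ref{lem-topology}(a) with trivial paths $\pi$. This shows that the following event $E$, which does not involve the anchor, has probability tending to $1$. The holes are vertex-disjoint. Whenever two corners of a hole are at the same vertex $v$, one of the two boundary arcs between them is the contour of a planar map without other holes which is attached to the rest of $G$ only at $v$. Moreover, this arc covers a fraction at most $\ep$ of the hole, and this planar map has half-perimeter at most $\ep r$, area at most $\ep r^2$, and diameter at most $\ep\sqrt r$. (The bound on the area follows from the bound on the area measure, using Euler's formula in setting (II).) Call these arcs \emph{short}.

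Suppose that $E$ occurs and that two short arcs $[s,t]$ and $[s',t']$ satisfy $s<s'\leq t<t'$. Apart from its attachment vertex, each vertex of the planar map bounded by $[s,t]$ has all of its hole corners in $(s,t)$. As $s'$ and $t'$ are at the same vertex, this must be the attachment vertex. So $s$ and $t'$ are at the same vertex, and $[s,t']$ is short because the complementary arc is too long. It follows that the maximal short arcs are disjoint. Removing the corresponding planar maps leaves a fully simple map $S_0$ of genus $g$. If the anchor lies in $S_0$, then $(S_0,G)$ is a pair charged by $\sM$.

Let $E'\subset E$ be the event that in addition $|[Tz(S_0)-z]_r|_\infty>\delta$. Given the unanchored map, the anchor lies in $S_0$ with probability $a(S_0)/a(G)\succeq r^{-2}$. By Lemma~\ref{lem-poly} and Proposition~\ref{prop-input}(a),
\begin{equation}\label{eqn-core-bad}
 \sG(E'\,|\,z)\preceq r^{2-\kappa+\beta}\sup_S\,\sM\Big(\big|[z(G)-Tz(S)]_r\big|_\infty>\delta,\ \max_jl(D_j)\leq\ep r,\ \max_ja(D_j)\leq\ep r^2\ \Big|\ S\Big).
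\end{equation}
Here the supremum is over $S$ with $z(S)\leq z$ coordinatewise, and the $D_j$ are the $O(r)$ dangling maps. The coordinates of $z(G)-Tz(S)$ are $\sum_ja(D_j)$ and the sums of $l(D_j)-\BB E[l(D)]$ over each hole.

We use the usual Fuk-Nagaev truncation. Put $\theta:=(\log r)/(4\ep r)$. By~\eqref{eqn-tails},
\begin{align*}
 \BB E\big[e^{\theta(l(D)-\BB El(D))};\,l(D)\leq\ep r\big]&\leq1+O(\theta^2r^{1/2}r^{1/4}),\\
 \BB E\big[e^{-\theta(l(D)-\BB El(D))}\big]&\leq1+O(\theta^{3/2}),\\
 \BB E\big[e^{\theta a(D)/r};\,a(D)\leq\ep r^2\big]&\leq1+O(\theta r^{-1}r^{1/2}r^{1/4}).
\end{align*}
Each right side is $1+o(1/r)$. By Markov's inequality, the supremum in~\eqref{eqn-core-bad} is $O(r^{-c\delta/\ep})$, with $c$ independent of $\ep$. So $\sG(E'\,|\,z)\to0$ if $\ep\leq\delta$ is small enough. As $\delta$ is arbitrary, this also shows that $a(S_0)/a(G)\to1$ in probability. Thus the anchor lies in $S_0$ with probability tending to $1$, and the lemma follows.
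\end{proof}

We now draw two consequences in the planar case. Let $\mcl B$ be the set of boundary-rooted planar maps with simple boundary, together with the \emph{edge map}, which has a single edge and perimeter $2$. A boundary-rooted planar map with at least one edge is obtained in a unique way by gluing planar maps into the hole corners of an element of $\mcl B$ which contains its root edge. Let $B$ be this element for the map $D$ conditioned to have an edge. Then
\begin{equation}\label{eqn-B}
 \BB P[B=M]=\frac{w(M)\,y^{l(M)}}{\mcl W-1},\qquad M\in\mcl B .
\end{equation}
The area, perimeter, and diameter of $B$ are at most those of $D$, so $B$ also satisfies~\eqref{eqn-tails}.

\begin{lem}\label{lem-B}
For each non-empty open set $O\subset(0,\infty)^2$ and each $\ep>0$,
\begin{gather}
 \liminf_{r\to\infty}r^{3/2}\,\BB P\big[(a(B)/r^2,l(B)/r)\in O\big]>0,\label{eqn-B-lower}\\
 \BB P[\op{diam}(B)>\ep\sqrt r]\preceq\BB P[\op{diam}(D)>\ep\sqrt r]=o(1/r).\label{eqn-diam}
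\end{gather}
\end{lem}

\begin{proof}
The laws of $B$ and $D$ depend only on $\bq$, so we may work in setting (I). Let $O'$ be a non-empty open set which is relatively compact in $(0,\infty)^2$. Sum Lemma~\ref{lem-core} over the $z$ for which $[z]_r$ lies in a small closed ball in $TO'$. Since $\kappa=-7/2$, we get
\begin{equation}\label{eqn-S-lower}
 \sS([z(S)]_r\in O')\succeq r^{3+\kappa}=r^{-1/2}.
\end{equation}
By~\eqref{eqn-B}, $\BB P[z(B)=(a,l)]$ is a constant times $(l/a)\,\sS(a,l)$. This gives~\eqref{eqn-B-lower}.

Now take $O'=(1,2)^2$ and let $Q\subset(0,\infty)^2$ be a compact neighborhood of the closure of $TO'$. By Lemma~\ref{lem-core} and~\eqref{eqn-marginal}, the event that $[z(G)]_r\in Q$ and some dangling map has diameter greater than $\ep\sqrt r$ has $\sM$-mass $o(r^{-1/2})$. Given $S$ with $[z(S)]_r\in O'$, there are more than $r$ independent dangling maps, and $[z(G)]_r\in Q$ with probability $1-o(1)$ by~\eqref{eqn-sums}. Comparing with~\eqref{eqn-S-lower} gives $\BB P[\max_{j\leq r}\op{diam}(D_j)>\ep\sqrt r]\to0$, which is~\eqref{eqn-diam}.
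\end{proof}

\subsection{Comparing a map with a submap}\label{sec-close}

\begin{defn}\label{def-close}
Let $M'\subset M$ be maps with $b$ holes, both rescaled as in $\Phi_r$. We say that $M'$ is \emph{$\ep$-close} to $M$ if the following hold. The inclusion is isometric, each point of $M$ is within distance $\ep$ of $M'$, and the area measures differ by at most $\ep$ in total variation. For each hole, with suitable starting points and directions for the two boundary curves $\xi$ and $\xi'$, there is a continuous non-decreasing surjection $\tau:[0,1]\to[0,1]$ such that $|\tau(t)-t|\leq\ep$ and $\xi(t)$ is within distance $\ep$ of $\xi'(\tau(t))$ for all $t$.
\end{defn}

If $M'$ is $\ep$-close to $M$, then for each $\delta>0$ and each test function $F$,
\begin{equation}\label{eqn-close}
 \omega_{M'}(\delta)\leq\omega_M(\delta+2\ep)+2\ep\qquad\text{and}\qquad|F_r(M)-F_r(M')|\leq3\ep+\omega_{M'}(\ep).
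\end{equation}
For the second bound, compose $\xi$ and $\xi'$ with the same random isometry of $\BB R/\BB Z$.

We will verify closeness as follows. Suppose that $M'$ is fully simple with all $l_i(M')\in[r/R,Rr]$. Suppose that $M$ is obtained by attaching a planar piece either at each hole corner or along each boundary edge of $M'$, and that the $j$th piece increases the perimeter by $2\ell_j$. Split the pieces around the $i$th hole into two lists of $l_i(M')$ consecutive pieces. Fix $\lambda\in[0,R]$. Call a list \emph{$\eta$-good} if each of its pieces has diameter at most $\eta\sqrt r$, their total area is at most $\eta r^2$, and all partial sums of $\ell_j-\lambda$ along the list lie in $[-\eta r,\eta r]$.

\begin{lem}\label{lem-good}
For each $\ep>0$ and $R>1$ there is an $\eta>0$ such that, for large $r$, $M'$ is $\ep$-close to $M$ whenever all $2b$ lists are $\eta$-good. In particular, $\sM(S\text{ is $\ep$-close to }G\,|\,S)\to1$ uniformly over $S$ with all $l_i(S)\in[r/R,Rr]$.
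\end{lem}

\begin{proof}
A piece attached at a vertex or along an edge creates no shortcut, so the inclusion is isometric. The pieces add $O(\eta r^2+r)$ edges, each of which contributes $O(r^{-2})$ to the area measure. Let $\tau$ match the boundary arc of each piece with the corner or edge to which the piece is attached, and match the remaining edges with themselves. The first $j$ boundary edges of $M'$ then correspond to $(1+2\lambda)j+O(\eta r)$ boundary edges of $M$, uniformly in $j$. So $|\tau(t)-t|=O(\eta)$, and the remaining conditions follow from the diameter bound. For the last assertion take $\lambda=\BB E[l(D)]$ and use~\eqref{eqn-diam}, \eqref{eqn-sums}, and the law of large numbers.
\end{proof}

\section{Cutting along random chords}\label{sec-chords}

We now study $\sS$ on the scale of the fluctuations in~\eqref{eqn-sums}. Set
\[
 K:=r^{2/3},\qquad\Delta:=\op{diag}(K^2,K,\dots,K),\qquad\|z\|:=|\Delta^{-1}z|_\infty,\qquad V:=\det\Delta=K^{2+b}.
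\]
For a test function $F$, let
\[
 s_r^F(z):=r^{-\kappa}\sum_{S\in\mcl S:\,z(S)=z}\sS(\{S\})F_r(S).
\]
The goal of this section is the following estimate.

\begin{prop}\label{prop-regular}
Let $Q\subset(0,\infty)^{1+b}$ be compact and let $F$ be a test function. As $r\to\infty$, uniformly over $z,z'\in\BB N^{1+b}$ with $[z]_r,[z']_r\in Q$,
\[
 \sS(z)\preceq r^\kappa\qquad\text{and}\qquad|s_r^F(z)-s_r^F(z')|\preceq\|z-z'\|^{1/2}+o(1).
\]
\end{prop}

In Section~\ref{sec-ears} we write $\sS$ as a mixture of laws under which $z(S)$ is a sum of independent vectors. Section~\ref{sec-kernel} shows that each of these laws is smooth and localized for the norm $\|\cdot\|$. In Section~\ref{sec-regular} we bound the mixing measure by comparison with $\sG$.

\subsection{Removing the unmarked ears}\label{sec-ears}

An \emph{ear} of $S\in\mcl S$ is a union of closed inner faces, not including the face of the anchor, which forms a closed disk bounded by an arc of one hole and by one edge not incident to a hole. This edge is the \emph{base} of the ear. Consider the connected graph whose vertices are the inner faces and whose edges are dual to the edges not incident to holes. The base is dual to a bridge of this graph, and the ear consists of the faces which this bridge separates from the anchor. Hence an ear is determined by its base, and two ears are either nested or have no face in common.

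We \emph{mark} the boundary vertices and the inner faces of $S$ independently. A boundary vertex is left unmarked with probability $e^{-1/(2K)}$, and an inner face $f$ with probability $e^{-\deg(f)/(2hK^2)}$. An ear is \emph{blank} if none of its faces and none of the interior vertices of its boundary arc is marked. Let $C$ be the marked map obtained by deleting all maximal blank ears, keeping their bases. Then $C\in\mcl S$, and $C$ carries all of the marks. For each boundary edge $e$ of $C$, let $B_e\in\mcl B$ be the deleted ear with base $e$, rooted at $e$, or the edge map if there is no such ear. Let $\mcl C$ be the set of marked elements of $\mcl S$ with no blank ear.

\begin{lem}\label{lem-bijection}
This construction is a bijection from marked elements of $\mcl S$ to pairs consisting of an element $C\in\mcl C$ and a family $(B_e)$ of elements of $\mcl B$ indexed by the boundary edges of $C$.
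\end{lem}

\begin{proof}
A blank ear of $C$, together with the maps $B_e$ along its boundary arc, would be a blank ear of $S$ which is not contained in a deleted ear. So $C\in\mcl C$.

Conversely, take $C\in\mcl C$ and glue an unmarked $B_e\in\mcl B$ along each boundary edge $e$. This gives a marked $S\in\mcl S$ in which each $B_e$ other than the edge map is a blank ear. Consider any blank ear of $S$. If its base is an edge of some $B_e$, then the ear is contained in $B_e$, since the faces outside $B_e$ are connected to the anchor without crossing this edge. Otherwise its base has faces of $C$ on both sides, and its faces in $C$ form a blank ear of $C$, which is impossible. So the maximal blank ears of $S$ are exactly the non-trivial $B_e$.
\end{proof}

For $M\in\mcl B$ put $\ell(M):=l(M)-1$. Gluing $M$ along an edge adds $a(M)$ to the area and $\ell(M)$ to the half-perimeter, and it creates $2\ell(M)$ boundary vertices. The probability that these vertices and the faces of $M$ are all unmarked is $e^{-\ell(M)/K-a(M)/K^2}$. Define a random map $B^K$ by
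\begin{equation}\label{eqn-tilt}
 \BB P[B^K=M]=\frac{e^{-\ell(M)/K-a(M)/K^2}\,\BB P[B=M]}{\BB E[e^{-\ell(B)/K-a(B)/K^2}]}.
\end{equation}
The denominator lies between $\BB P[B\text{ is the edge map}]>0$ and $1$.

The $\sS$-mass of $S$ times the probability of its marks is the product of a function of $C$ and of the factors $w(B_e)y^{\ell(B_e)}e^{-\ell(B_e)/K-a(B_e)/K^2}$. By~\eqref{eqn-B} and Lemma~\ref{lem-bijection}, we can therefore extend $\sM$ to a measure on triples $(C,S,G)$, depending on $r$, with the following description.
\begin{itemize}
\item $C$ is distributed according to some measure $\sC$ on $\mcl C$.
\item Given $C$, the map $S$ is obtained by gluing independent copies of $B^K$ along its boundary edges.
\item Given $(C,S)$, the map $G$ is obtained from $S$ by adding independent dangling maps as before.
\end{itemize}
We will not need a formula for $\sC$.

\subsection{Estimates for the conditional law of the size}\label{sec-kernel}

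Let $\lambda_K:=\BB E[\ell(B^K)]$, which is bounded in $K$. For $C\in\mcl C$ define
\[
 p_C(z):=\sM(z(S)=z\,|\,C),\qquad\bar z(C):=\big(a(C),(1+2\lambda_K)l_1(C),\dots,(1+2\lambda_K)l_b(C)\big).
\]

\begin{lem}\label{lem-fourier}
Let $\phi_K$ be the characteristic function of $Y:=(a(B^K),\ell(B^K))$. For large $K$ and all $\theta=(\theta_0,\theta_1)\in[-\pi,\pi]^2$ with $\rho(\theta):=\max\{|\theta_0|^{1/2},|\theta_1|\}\geq1/K$, we have $|\phi_K(\theta)|\leq e^{-c\rho(\theta)^{3/2}}$.
\end{lem}

\begin{proof}
Let $Y'$ be an independent copy of $Y$. Since $\BB P[Y'=0]\succeq1$,
\[
 1-|\phi_K(\theta)|^2=\BB E[1-\cos(\theta\cdot(Y-Y'))]\succeq\BB E[1-\cos(\theta\cdot Y)].
\]
Put $t:=1/\rho(\theta)\leq K$ and $\theta':=(t^2\theta_0,t\theta_1)$, so that $|\theta'|_\infty=1$. By compactness, there are finitely many non-empty open sets $O\subset(0,1)^2$ such that, for each unit vector $\theta'$, the function $v\mapsto1-\cos(\theta'\cdot v)$ is at least $c$ on one of them. The density in~\eqref{eqn-tilt} is at least $e^{-2}$ when $(a/t^2,\ell/t)\in O$. So~\eqref{eqn-B-lower} gives $\BB E[1-\cos(\theta\cdot Y)]\succeq t^{-3/2}$, provided that $t$ exceeds some constant $t_0$.

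Now suppose that $\rho(\theta)\geq1/t_0$. If $q_k>0$ and $0\leq j<k$, then $Y$ takes the value $(k/h,j)$ with probability bounded away from zero as $K\to\infty$. To see this, take a cycle of length $2j+2$ with a path of $k-j-1$ edges attached inside it. Definition~\ref{def-critical} forces $q_k>0$ for some $k\geq2$, so finitely many of these values generate $\BB Z^2$. Hence $\BB E[1-\cos(\theta\cdot Y)]\succeq1$ on the compact set of $\theta$ under consideration.
\end{proof}

\begin{lem}\label{lem-kernel}
Fix $R>1$ and $\ep>0$. For large $r$, uniformly over $C\in\mcl C$ with all $l_i(C)\leq Rr$,
\begin{equation}\label{eqn-k1}
 \sM\big(\|z(S)-\bar z(C)\|\geq t\,\big|\,C\big)\preceq e^{-t/2},\qquad t\geq0.
\end{equation}
If also $l_i(C)\geq r/R$ for all $i$, then uniformly in $C$ and in $z,z'\in\BB Z^{1+b}$,
\begin{gather}
 p_C(z)\preceq V^{-1}e^{-\|z-\bar z(C)\|/4},\label{eqn-k2}\\
 |p_C(z)-p_C(z')|\preceq V^{-1}\|z-z'\|,\label{eqn-k3}\\
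 \sM\big(z(S)=z,\ C\text{ is not $\ep$-close to }S\,\big|\,C\big)=o(V^{-1}).\label{eqn-k4}
\end{gather}
\end{lem}

\begin{proof}
Recall that $K^{3/2}=r$. By~\eqref{eqn-tilt} and the tail bounds~\eqref{eqn-tails} for $B$,
\begin{equation}\label{eqn-exp-moments}
\begin{aligned}
 \BB E\big[e^{a(B^K)/(2K^2)}\big]-1&\preceq\BB E\big[\min\{1,a(B)/K^2\}\big]\preceq1/r,\\
 \BB E\big[e^{\pm(\ell(B^K)-\lambda_K)/(2K)}\big]-1&\preceq K^{-2}\,\BB E\big[(1+\ell(B)^2)e^{-\ell(B)/(2K)}\big]\preceq1/r.
\end{aligned}
\end{equation}
There are $O(r)$ pieces, so Markov's inequality gives~\eqref{eqn-k1}.

Split the pieces around each hole into two lists as in Section~\ref{sec-close}. The $b$ first lists and the $b$ second lists form two independent \emph{halves}. Write $z(S)-\bar z(C)=U_1+U_2$ accordingly, with the perimeter coordinates of each $U_j$ centered. Each $U_j$ obeys the tail bound in~\eqref{eqn-k1}. By Lemma~\ref{lem-fourier}, the modulus of its characteristic function at $\theta\in[-\pi,\pi]^{1+b}$ is
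\[
 \prod_{i=1}^b|\phi_K(\theta_0,\theta_i)|^{l_i(C)}\preceq\exp\Big(-c|K^2\theta_0|^{3/4}-c\sum_{i=1}^b|K\theta_i|^{3/2}\Big).
\]
The integral of the right side against $1+|\Delta\theta|_\infty$ is $O(V^{-1})$. By Fourier inversion, all point probabilities of $U_j$ are $O(V^{-1})$, and~\eqref{eqn-k3} holds. In particular, if $E$ is an event determined by one of the halves, then conditioning on that half gives
\begin{equation}\label{eqn-half}
 \sM(z(S)=z,\ E\,|\,C)\preceq V^{-1}\,\sM(E\,|\,C).
\end{equation}

If $z(S)=z$, then $\|U_j\|\geq\frac12\|z-\bar z(C)\|$ for some $j$. So~\eqref{eqn-half} gives~\eqref{eqn-k2}. Finally, for each $\eta>0$, each list is $\eta$-good with $\lambda=\lambda_K$ with probability $1-o(1)$. This follows from~\eqref{eqn-diam} for the diameters, and from~\eqref{eqn-exp-moments} and Doob's inequality for the sums. Now~\eqref{eqn-k4} follows from Lemma~\ref{lem-good} and~\eqref{eqn-half}.
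\end{proof}

\subsection{Proof of Proposition~\ref{prop-regular}}\label{sec-regular}

We first show that $\sC$ cannot put much mass on a unit ball for $\|\cdot\|$, since otherwise $\sG$ would do the same.

\begin{lem}\label{lem-box}
Let $Q\subset(0,\infty)^{1+b}$ be compact and let $\eta>0$. For large $r$, uniformly over $z\in\BB R^{1+b}$ with $[z]_r\in Q$, we have $\sC(\|\bar z(C)-z\|\leq1)\preceq Vr^\kappa$. Moreover,
\[
 \lim_{\delta\to0}\limsup_{r\to\infty}\sup_{[z]_r\in Q}\frac{\sC\big(\|\bar z(C)-z\|\leq1,\ \omega_C(\delta)>\eta\big)}{Vr^\kappa}=0.
\]
\end{lem}

\begin{proof}
Condition on $C$ with $\|\bar z(C)-z\|\leq1$. Its perimeters are of order $r$. By~\eqref{eqn-k1} and~\eqref{eqn-sums}, there is an $R$, depending only on $Q$, such that $\|z(G)-Tz\|\leq R$ with conditional probability at least $3/4$. The $\sG$-mass of this event is $O(Vr^\kappa)$ by Proposition~\ref{prop-input}(a). So the first claim follows from~\eqref{eqn-marginal}.

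Let $\ep:=\min\{\delta,\eta/8\}$. By Lemma~\ref{lem-good} and the last paragraph of the proof of Lemma~\ref{lem-kernel}, with conditional probability $1-o(1)$, $C$ is $\ep$-close to $S$ and $S$ is $\ep$-close to $G$. In this case $\omega_C(\delta)\leq\omega_G(5\delta)+\eta/2$ by~\eqref{eqn-close}. For large $r$, the numerator in the second claim is therefore at most
\[
 2\,\sG\big(\|z(G)-Tz\|\leq R,\ \omega_G(5\delta)>\eta/2\big),
\]
and we conclude by~\eqref{eqn-equicont}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-regular}]
We have $\sS(z)=\sum_C\sC(\{C\})p_C(z)$, and only the $C$ with $z(C)\leq z$ coordinatewise contribute. For each such $C$, \eqref{eqn-k1} shows that $|[z(S)]_r|_\infty$ is bounded by a constant with conditional probability at least $1/2$. By Lemma~\ref{lem-poly}, these $C$ have total $\sC$-mass at most $2r^\beta$. Using~\eqref{eqn-k1} again,
\begin{equation}\label{eqn-far}
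 \sM\big(z(S)=z,\ \|\bar z(C)-z\|>r^{1/6}-1\big)\preceq r^\beta e^{-r^{1/6}/2}=o(r^\kappa).
\end{equation}
Let $\mcl N:=\{C:\|\bar z(C)-z\|\leq r^{1/6}\}$. For $C\in\mcl N$ we have $[\bar z(C)-z]_r=o(1)$, so all parts of Lemma~\ref{lem-kernel} apply. Cover the possible values of $\bar z(C)$ by a grid of unit balls, and apply Lemma~\ref{lem-box} in a compact neighborhood of $Q$. This gives
\begin{equation}\label{eqn-summable}
 \sum_{C\in\mcl N}\sC(\{C\})\,e^{-\|\bar z(C)-z\|/8}\preceq Vr^\kappa.
\end{equation}
Together with~\eqref{eqn-k2} and~\eqref{eqn-far}, this proves that $\sS(z)\preceq r^\kappa$.

For the second assertion we may now assume that $\|z-z'\|\leq1$. We claim that for $\tilde z\in\{z,z'\}$,
\begin{equation}\label{eqn-replace}
 s_r^F(\tilde z)=r^{-\kappa}\sum_{C\in\mcl N}\sC(\{C\})F_r(C)\,p_C(\tilde z)+o(1).
\end{equation}
By~\eqref{eqn-far}, it suffices to show that the $\sM$-integral of $|F_r(S)-F_r(C)|$ over $\{z(S)=\tilde z,\ C\in\mcl N\}$ is $o(r^\kappa)$. Fix $\ep,\eta>0$ and split this event into three parts.
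\begin{itemize}
\item The part where $C$ is not $\ep$-close to $S$ has mass $o(r^\kappa)$. To see this, take the geometric mean of the bounds~\eqref{eqn-k2} and~\eqref{eqn-k4} and use~\eqref{eqn-summable}.
\item The part where $\omega_C(\ep)>\eta$ has mass at most $\eta r^\kappa$ if $\ep$ is small enough and $r$ is large. This follows from~\eqref{eqn-k2} and the second claim of Lemma~\ref{lem-box}, summed over the same grid.
\item On the rest, which has mass $O(r^\kappa)$, the integrand is at most $3\ep+\eta$ by~\eqref{eqn-close}.
\end{itemize}
Letting $r\to\infty$, then $\ep\to0$, and then $\eta\to0$ proves~\eqref{eqn-replace}.

Taking the geometric mean of~\eqref{eqn-k2} and~\eqref{eqn-k3}, we get
\[
 |p_C(z)-p_C(z')|\preceq V^{-1}\|z-z'\|^{1/2}e^{-\|\bar z(C)-z\|/8},\qquad C\in\mcl N.
\]
The proposition follows from this, \eqref{eqn-summable}, and~\eqref{eqn-replace}.
\end{proof}

\section{Proofs of Theorems~\ref{thm-free}, \ref{thm-fixed}, and~\ref{thm-surface}}\label{sec-proofs}

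\subsection{Proofs of Theorems~\ref{thm-fixed} and~\ref{thm-surface}}

By Proposition~\ref{prop-regular}, the functions $s_r^F$ have continuous subsequential limits when viewed in the norm $\|\cdot\|$ around a given size. We will show that the convolution of such a limit with an infinitely divisible law is constant. As in~\cite{Stu26}, the absence of zeros of the Fourier transform then lets us undo the convolution.

\begin{prop}\label{prop-main}
Suppose that $r\to\infty$ along a sequence and that $z_r\in\BB N^{1+b}$ satisfies $[z_r]_r\to u\in(0,\infty)^{1+b}$. Then for each test function $F$,
\[
 s_r^F(z_r)\to m^b\,\gamma(Tu)\,\BB E[F(\frk H_{Tu})].
\]
\end{prop}

\begin{proof}
Write $\alpha:=\gamma(Tu)\BB E[F(\frk H_{Tu})]$. It suffices to prove the convergence along a further subsequence of any given subsequence.

\emph{Step 1: subsequential limits.} Let $f_r(v):=s_r^F(z_r+\lfloor\Delta v\rfloor)$ for $v\in\BB R^{1+b}$. Apply Proposition~\ref{prop-regular} in a compact neighborhood $Q$ of $u$. By the Arzel\`a-Ascoli argument, we may assume that $f_r$ converges locally uniformly to a bounded continuous function $f$. We must show that $f(0)=m^b\alpha$.

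Let $(D_{ij})_{i\leq b,\,j\geq1}$ be independent copies of $D$. For $z=(a,l_1,\dots,l_b)\in\BB N^{1+b}$, define $Y(z)$ and $\Xi_r(z)$ by
\[
 Y_0(z):=a+\sum_{i=1}^b\sum_{j\leq2l_i}a(D_{ij}),\qquad Y_i(z):=l_i+\sum_{j\leq2l_i}l(D_{ij}),\qquad\Xi_r(z):=\Delta^{-1}(Y(z)-Tz).
\]
Then $Y(z)$ has the conditional law of $z(G)$ given $S$ when $z(S)=z$. By~\eqref{eqn-sums}, we may assume that $\Xi_r(z_r)$ converges in law to a vector $\Xi$. This vector is infinitely divisible, being a limit of sums of independent, uniformly negligible terms. If $\|z-z_r\|\leq R$, then $\Xi_r(z)$ and $\Xi_r(z_r)$ differ by $O(K)=o(r)$ terms. So~\eqref{eqn-sums} shows that $\Xi_r(z)\to\Xi$ in law, uniformly over such $z$.

\emph{Step 2: a convolution identity.} Let $\varphi$ be a continuous function on $\BB R^{1+b}$ supported in $[-R_0,R_0]^{1+b}$, and set
\[
 I_r:=\frac1{Vr^\kappa}\int F_r(G)\,\varphi\big(\Delta^{-1}(z(G)-Tz_r)\big)\mathbf 1_{\{[z(S)]_r\in Q\}}\,d\sM .
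\]
By Lemma~\ref{lem-core} and~\eqref{eqn-marginal}, $I_r$ changes by $o(1)$ if we drop the indicator and replace $\sM$ by $\sG$. Proposition~\ref{prop-input} therefore gives $I_r\to\alpha\int\varphi$.

We now evaluate $I_r$ by conditioning on $S$. First consider the contribution of $\{\|z(S)-z_r\|>R\}$. Let
\[
 \mcl Z_r:=\{z\in\BB N^{1+b}:\|Y(z)-Tz_r\|\leq R_0\}.
\]
Each $Y_i$ with $i\geq1$ is a strictly increasing integer-valued function of $l_i$. Hence $Y$ is injective and $\#\mcl Z_r\preceq V$. Write $z_r=(a_r,l_{r,1},\dots,l_{r,b})$. For $z\in\mcl Z_r$,
\[
 |l_i-l_{r,i}|\leq|Y_i(z)-Y_i(z_r)|\leq\big(R_0+|\Xi_r(z_r)|_\infty\big)K.
\]
With probability tending to $1$ the right side is at most $l_{r,i}$ for each $i$, and then
\[
 |a-a_r|\leq R_0K^2+\sum_{i=1}^b\sum_{j\leq4l_{r,i}}a(D_{ij}).
\]
By~\eqref{eqn-sums}, the variables $J_r:=\sup_{z\in\mcl Z_r}\|z-z_r\|$ (with $\sup\emptyset=0$) are tight. Since $\sS(z)\preceq r^\kappa$ for $[z]_r\in Q$, the contribution in question is at most a constant times
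\[
 V^{-1}\,\BB E\big[\#\{z\in\mcl Z_r:\|z-z_r\|>R\}\big]\preceq\BB P[J_r>R].
\]
This tends to zero when $r\to\infty$ and then $R\to\infty$.

The event $\{\|z(S)-z_r\|\leq R\}$ has mass $O(Vr^\kappa)$. By Lemma~\ref{lem-good}, $S$ is $\ep$-close to $G$ on all but a vanishing fraction of it, and then $|F_r(G)-F_r(S)|\leq5\ep+\omega_G(3\ep)$ by~\eqref{eqn-close}. By~\eqref{eqn-marginal} and~\eqref{eqn-equicont}, we can thus replace $F_r(G)$ by $F_r(S)$ on this event at a cost of $o(1)$. Its contribution becomes
\[
 \frac1V\sum_{\|z-z_r\|\leq R}s_r^F(z)\,\BB E\big[\varphi\big(T\Delta^{-1}(z-z_r)+\Xi_r(z)\big)\big],
\]
which converges to $\int_{|v|_\infty\leq R}f(v)\BB E[\varphi(Tv+\Xi)]\,dv$. Sending $R\to\infty$, we obtain
\begin{equation}\label{eqn-convolution}
 \int f(v)\,\BB E[\varphi(Tv+\Xi)]\,dv=\alpha\int\varphi(v)\,dv .
\end{equation}

\emph{Step 3: deconvolution.} Let $\tilde f(v):=m^{-b}f(T^{-1}v)-\alpha$. Since $\det T=m^b$ and $\varphi$ is arbitrary, \eqref{eqn-convolution} says that $\BB E[\tilde f(v-\Xi)]=0$ for all $v$. So $\tilde f*k=0$, where $k$ is the density of the sum of $\Xi$ and an independent standard Gaussian vector. This sum is infinitely divisible, so the Fourier transform of $k$ has no zeros. By Wiener's theorem~\cite[Chapter~9]{Rud91}, the translates of $k$ span a dense subspace of $L^1(\BB R^{1+b})$. As $\tilde f$ is bounded and continuous, it vanishes identically. In particular, $f(0)=m^b\alpha$.
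\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-fixed} and~\ref{thm-surface}]
In both theorems, $\BB E[F(\Phi_r(S_n))]=s_r^F(z)/s_r^1(z)$, where $z$ is the prescribed size and $r=r_n$ or $r=\sqrt{2n}$. The hypotheses say that $T[z]_r$ converges to $(A,L)$ or to $(1,L)$, respectively. Proposition~\ref{prop-main}, applied to $F$ and to the constant function $1$, shows that the denominator is eventually positive and gives the convergence in law.

The case $F=1$ also gives $\sS(z)\sim m^b\gamma(Tu)r^\kappa$. For quadrangulations, $m=3$, $\mcl W=2\int_0^1(1-s)^{1/2}\,ds=4/3$, and $y=2/9$. The counting statement in Theorem~\ref{thm-surface} now follows from~\eqref{eqn-bm-count}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-free}}

In this subsection we are in setting (I), so $\kappa=-7/2$, and we take $r=ml$. It remains to show that the area of $S^l$ is of order $r^2$.

\begin{lem}\label{lem-area}
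For large $l$ and all $t\in[1,\infty]$,
\[
 \sS\big(l(S)=l,\ a(S)\leq t\big)\preceq r^{-3/2}\exp\Big(-\frac{cr^2}{t+K^2}\Big)+e^{-r^{1/6}/2}.
\]
\end{lem}

\begin{proof}
By~\eqref{eqn-forest}, \eqref{eqn-W-upper}, and~\eqref{eqn-subgauss}, for all $j\geq1$,
\begin{equation}\label{eqn-G-area}
 \sG\big(l(G)=j,\ a(G)\leq t\big)\preceq j^{-3/2}e^{-cj^2/(t+j)}.
\end{equation}
In particular $\sG$ has finite total mass. By~\eqref{eqn-marginal}, the total mass of $\sC$ is bounded uniformly in $r$.

Only the $C$ with $l(C)\leq l$ and $a(C)\leq t$ contribute to the mass which we want to bound. Let $\bar l(C)$ be the second coordinate of $\bar z(C)$. By~\eqref{eqn-k1}, those with $|\bar l(C)-l|>Kr^{1/6}$ contribute $O(e^{-r^{1/6}/2})$. For the others, summing~\eqref{eqn-k2} over the area gives
\begin{equation}\label{eqn-marginal-kernel}
 \sM(l(S)=l\,|\,C)\preceq K^{-1}e^{-|\bar l(C)-l|/(8K)}.
\end{equation}
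Note that Lemma~\ref{lem-kernel} places no restriction on $a(C)$. As in the proof of Lemma~\ref{lem-box}, there is an $R$ such that for all $s\in[l/2,2l]$,
\[
 \sC\big(|\bar l(C)-s|\leq K,\ a(C)\leq t\big)\leq2\,\sG\big(|l(G)-ms|\leq RK,\ a(G)\leq t+RK^2\big).
\]
By~\eqref{eqn-G-area} and since $r\leq K^2$, the right side is $O(Kr^{-3/2}e^{-cr^2/(t+K^2)})$. Multiply by~\eqref{eqn-marginal-kernel} and sum over $s\in l+K\BB Z$ to conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
The total weight of boundary-rooted maps with simple boundary and size $(a,l)$ is $y^{-l}\frac l{ha}\sS(a,l)$. So for each test function $F$,
\begin{equation}\label{eqn-ratio}
 \BB E[F(\Phi_r(S^l))]=\frac{\sum_aa^{-1}s_r^F(a,l)}{\sum_aa^{-1}s_r^1(a,l)}.
\end{equation}
By Proposition~\ref{prop-main}, the part of the numerator with $\sigma^2ha/r^2\in[\ep,1/\ep]$ converges to
\[
 m\int_\ep^{1/\ep}\gamma(A,1)\,\BB E[F(\frk H_{(A,1)})]\,\frac{dA}A .
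\]
By Lemma~\ref{lem-area} with $t=\infty$, the larger values of $a$ contribute $O(\ep)$. For the smaller values, apply Lemma~\ref{lem-area} to each dyadic block $t/2<a\leq t$. The blocks with $t\leq K^2$ contribute $o(1)$ in total, since $r^2/K^2=r^{2/3}$. The others contribute at most a constant times
\[
 o(1)+\sum_{t\text{ dyadic},\ t\leq2\ep r^2/(\sigma^2h)}\frac{r^2}t\,e^{-cr^2/(2t)},
\]
which tends to zero when $l\to\infty$ and then $\ep\to0$. The same bounds apply to the denominator in~\eqref{eqn-ratio}. By Proposition~\ref{prop-input}(a), $\gamma(A,1)/A$ is proportional to $A^{-5/2}e^{-1/(2A)}$, and hence to the density of the area of the free Boltzmann Brownian disk. This completes the proof.
\end{proof}

\begin{thebibliography}{ABW17}

\bibitem[ABW17]{ABW17} L.~Addario-Berry and Y.~Wen. Joint convergence of random quadrangulations and their cores. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

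\bibitem[AHS20]{AHS20} M.~Albenque, N.~Holden, and X.~Sun. Scaling limit of triangulations of polygons. \emph{Electron. J. Probab.} 25, 2020.

\bibitem[ARS22]{ARS22} M.~Ang, G.~Remy, and X.~Sun. The moduli of annuli in random conformal geometry. arXiv preprint, 2022.

\bibitem[BCFS]{BCFS} J.~Bettinelli, N.~Curien, L.~Fredes, and A.~Sep\'ulveda. Scaling limit of random plane quadrangulations with a simple boundary, via restriction. arXiv:2104.12716.

\bibitem[BDG04]{BDG04} J.~Bouttier, P.~Di~Francesco, and E.~Guitter. Planar maps as labeled mobiles. \emph{Electron. J. Combin.} 11, 2004.

\bibitem[Bet15]{Bet15} J.~Bettinelli. Scaling limit of random planar quadrangulations with a boundary. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015.

\bibitem[Bet16]{Bet16} J.~Bettinelli. Geodesics in Brownian surfaces (Brownian maps). \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.

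\bibitem[BG09]{BG09} J.~Bouttier and E.~Guitter. Distance statistics in quadrangulations with a boundary, or with a self-avoiding loop. \emph{J. Phys. A} 42, 2009.

\bibitem[BGF20]{BGF20} G.~Borot and E.~Garcia-Failde. Simple maps, Hurwitz numbers, and topological recursion. \emph{Comm. Math. Phys.} 380, 2020.

\bibitem[BM17]{BM17} J.~Bettinelli and G.~Miermont. Compact Brownian surfaces I: Brownian disks. \emph{Probab. Theory Related Fields} 167, 2017.

\bibitem[BM26]{BM26} J.~Bettinelli and G.~Miermont. \emph{Compact Brownian surfaces II: Orientable surfaces}. Mem. Eur. Math. Soc. 27, 2026. Numbering as in arXiv:2212.12511.

\bibitem[CM15]{CM15} N.~Curien and G.~Miermont. Uniform infinite planar quadrangulations with a boundary. \emph{Random Structures Algorithms} 47, 2015.

\bibitem[Fle25]{Fle25} W.~Fleurat. A Tauberian approach to metric scaling limits of random discrete structures, with an application to random planar maps. arXiv preprint, 2025.

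\bibitem[GM17]{GM17} E.~Gwynne and J.~Miller. Scaling limit of the uniform infinite half-plane quadrangulation in the Gromov-Hausdorff-Prokhorov-uniform topology. \emph{Electron. J. Probab.} 22, 2017.

\bibitem[GM19]{GM19} E.~Gwynne and J.~Miller. Convergence of the free Boltzmann quadrangulation with simple boundary to the Brownian disk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019. arXiv:1701.05173.

\bibitem[JS15]{JS15} S.~Janson and S.~\"O.~Stef\'ansson. Scaling limits of random planar maps with a unique large face. \emph{Ann. Probab.} 43, 2015.

\bibitem[LM24]{LM24} J.-F.~Le~Gall and A.~Metz-Donnadieu. Drilling holes in the Brownian disk: the Brownian annulus. arXiv:2407.13544.

\bibitem[Mar22]{Mar22} C.~Marzouk. On scaling limits of random trees and maps with a prescribed degree sequence. \emph{Ann. H. Lebesgue} 5, 2022. Numbering as in arXiv:1903.06138.

\bibitem[Rud91]{Rud91} W.~Rudin. \emph{Functional analysis}. Second edition, McGraw-Hill, 1991.

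\bibitem[Stu26]{Stu26} B.~Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063.

\end{thebibliography}

\end{document}
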